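\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Kn}{\mathcal{K}_n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dt}{\partial_t}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\eps}{\varepsilon}
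\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of well-posedness for the nonlocal AGG model]
{A short proof of global well-posedness for the Abels-Garcke-Gr\"un model with nonlocal free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gal, Giorgini, Grasselli and Poiatti showed that the two-dimensional nonlocal Abels-Garcke-Gr\"un system with singular potential has global strong solutions, which separate from the pure phases and are unique for separated data. We give a short proof. Existence comes from a single Galerkin scheme in the velocity and the variable $F'(\phi)$, with no regularization of the potential and no fixed point argument. Separation comes from a maximum principle for the chemical potential, with no iteration and no growth condition on $F$. Uniqueness and continuous dependence are proved for $C^2$ potentials. For the Lipschitz form of the continuous dependence we use, as the original proof tacitly does, that $F''$ is locally Lipschitz. A counterexample shows that this form is false for general $C^2$ potentials.
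\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The Abels-Garcke-Gr\"un (AGG) model \cite{AGG} is a diffuse interface description of two viscous incompressible fluids with densities $\rho_1,\rho_2>0$. Its unknowns are the velocity $\bu$, the pressure $\Pi$ and the difference $\phi$ of the volume fractions. With the nonlocal free energy of Giacomin and Lebowitz \cite{GL} and unit mobility, the system is
\begin{equation}\label{syst}
\begin{cases}
\dt(\rho(\phi)\bu)+\dv(\bu\otimes\mm)-\dv(\nu(\phi)D\bu)+\nabla\Pi=\mu\nabla\phi,\\
\dv\bu=0,\\
\dt\phi+\bu\cdot\nabla\phi=\Delta\mu,\\
\mu=F'(\phi)-J*\phi,
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$. Here $D\bu$ is the symmetric gradient, $(J*\phi)(x)=\int_\Omega J(x-y)\phi(y)\dd y$, and
\begin{equation}\label{flux}
\rho(\phi)=\frac{\rho_1+\rho_2}{2}+\kappa\phi,\qquad
\mm=\rho(\phi)\bu-\kappa\nabla\mu,\qquad \kappa=\frac{\rho_1-\rho_2}{2}.
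\end{equation}
The boundary and initial conditions are
\begin{equation}\label{bic}
\bu=\mathbf 0,\quad \partial_\n\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad
\bu(0)=\bu_0,\quad\phi(0)=\phi_0\quad\text{in }\Omega.
\end{equation}

For the local AGG model, weak solutions were constructed in \cite{ADG}, and strong solutions were studied in \cite{G21,AGGio}; see \cite{GMT} for matched densities. For the nonlocal model, weak solutions are due to Frigeri \cite{Fri}. The strong well-posedness of \eqref{syst}--\eqref{bic} in two dimensions is the main theorem of Gal, Giorgini, Grasselli and Poiatti \cite[Theorem 1.4]{GGGP},\footnote{All statements and numbers quoted from \cite{GGGP} refer to the arXiv version of December 2022.} on which their further results rest. We know of no other proof. Theirs has several layers. The convective Cahn-Hilliard equation is first solved for smooth drifts, by Yosida and Galerkin approximations and difference quotients. Strict separation then justifies a higher order estimate, and rough drifts and data are reached by another approximation. The coupled problem is solved by a semi-Galerkin scheme and Schauder's theorem, and solutions on finite intervals are glued by uniqueness.

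Strict separation from the pure phases $\pm1$ has its own literature. For the nonlocal equation with constant mobility it was proved in two dimensions by a Moser iteration in \cite{GGG17} and by a De Giorgi iteration in \cite{GGG23}. The latter is the argument invoked in \cite{GGGP}. It was extended to three dimensions in \cite{Poi,G23} and to more general potentials in \cite{GP}. These results impose growth conditions on $F$ near $\pm1$.

Our purpose is to give a direct proof of the well-posedness theorem. The hypotheses are as follows.
\begin{itemize}
\item[$(H_1)$] $\Omega\subset\R^2$ is a bounded $C^2$ domain.
\item[$(H_2)$] $\nu\in W^{1,\infty}(\R)$ and $\nu\ge\nu_*>0$.
\item[$(H_3)$] $J\in W^{1,1}(\R^2)$ is even.
\item[$(H_4)$] $F\in C([-1,1])\cap C^2(-1,1)$, $F(0)=F'(0)=0$, $F''\ge\alpha>0$, and $F'(s)\to\pm\infty$ as $s\to\pm1$.
\item[$(H_5)$] $F''\le C\exp(C|F'|^\beta)$ on $(-1,1)$, for some $C>0$ and $\beta\in[1,2)$.
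\end{itemize}

\begin{remark}
In \cite{GGGP}, $F''$ is also required to be even, to be monotone near $1$, and to blow up there at a minimal rate. We need none of this. We use $(H_5)$ only once, to bound $\dt\mu$ near $t=0$.
\end{remark}

\begin{theorem}\label{main}
Assume $(H_1)$--$(H_5)$. Let $\bu_0\in H^1_{0,\sigma}$, and let $\phi_0\in H^1$ satisfy $|\overline{\phi_0}|<1$, $F'(\phi_0)\in L^2$ and $F''(\phi_0)\nabla\phi_0\in L^2$. Then \eqref{syst}--\eqref{bic} has a solution $(\bu,\Pi,\phi)$ on $[0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For every $t\ge0$ one has $|\phi(t)|<1$ a.e.\ in $\Omega$. For all $p\in(2,\infty)$ and $q=2p/(p-2)$,
\[
\begin{cases}
\bu\in BC([0,\infty);H^1_{0,\sigma})\cap L^2_\uloc([0,\infty);H^2_{0,\sigma})\cap H^1_\uloc([0,\infty);L^2_\sigma),\\
\Pi\in L^2_\uloc([0,\infty);H^1_{(0)}),\\
\phi\in BC_{\rm w}([0,\infty);H^1)\cap L^q_\uloc([0,\infty);W^{1,p}),\\
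\dt\phi\in L^\infty(0,\infty;(H^1)')\cap L^2(0,\infty;L^2),\qquad F'(\phi)\in L^\infty(0,\infty;H^1),\\
\mu\in BC_{\rm w}([0,\infty);H^1)\cap L^2_\uloc([0,\infty);H^2)\cap H^1_\uloc([0,\infty);(H^1)').
\end{cases}
\]
\item[(ii)] The equations \eqref{syst} and the condition $\partial_\n\mu=0$ hold almost everywhere.
\item[(iii)] $\bu(0)=\bu_0$ and $\phi(0)=\phi_0$.
\item[(iv)] For each $\tau>0$ there is $\delta>0$, depending on $\tau$ and the norms of the data, such that $\|\phi(t)\|_{L^\infty}\le1-\delta$ for all $t\ge\tau$.
\end{itemize}
If the datum is separated, that is, $\|\phi_0\|_{L^\infty}\le1-\delta_0$ with $\delta_0>0$, then {\rm(iv)} also holds for $\tau=0$, one has $\dt\mu\in L^2_\uloc([0,\infty);L^2)$, and the solution is unique in the class {\rm(i)--(iii)}. For two solutions with separated data, let
\[
d(t)=\|\bu_1(t)-\bu_2(t)\|_{L^2}^2+\|\phi_1(t)-\phi_2(t)\|_{L^2}^2 .
\]
Then for each $T>0$ there is $\theta>0$ such that
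\begin{equation}\label{holder}
d(t)\le C\,d(0)^\theta,\qquad t\in[0,T].
\end{equation}
If $F''$ is locally Lipschitz in $(-1,1)$, then
\begin{equation}\label{lip}
d(t)\le C\,d(0)\exp\int_0^tK(s)\dd s,\qquad t\ge0,
\end{equation}
where $K=C\big(1+\|\dt\bu_2\|_{L^2}^2+\|\nabla\bu_2\|_{L^4}^4+\|\bu_2\|_{H^2}^2+\|\nabla\phi_2\|_{L^4}^4\big)$. The constants $C$ and $\theta$ depend on the norms of the two data and on $\delta_0$.
\end{theorem}

This contains all of \cite[Theorem 1.4]{GGGP}, with one correction. There, \eqref{lip} is stated for $F\in C^2(-1,1)$. However, the last estimate of \cite[Section 6]{GGGP} uses $|F''(\phi_1)-F''(\phi_2)|\le C|\phi_1-\phi_2|$, which is the condition we have made explicit. It holds whenever $F\in C^3(-1,1)$, and so for the logarithmic potential. It cannot simply be dropped.

\begin{proposition}\label{counter}
Assume $(H_1)$, $(H_2)$ and $J=0$. There is a potential $F$ satisfying $(H_4)$, with $F''$ even and $F''(s)=(1-s^2)^{-1}$ for $|s|\ge\frac12$, which has the following property. For some $f_j,g_j\to0$ in $W^{1,\infty}$ and $t_j\in[0,1]$, the solutions $(\mathbf 0,\phi_j)$ and $(\mathbf 0,\psi_j)$ with data $(\mathbf 0,f_j)$ and $(\mathbf 0,g_j)$ satisfy
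\[
\|\phi_j(t_j)-\psi_j(t_j)\|_{L^2}>j\,\|f_j-g_j\|_{L^2}.
\]
\end{proposition}

This $F$ meets all the assumptions of \cite{GGGP}, and $\int_0^1K$ stays bounded along the sequence, so \eqref{lip} fails. The proposition is proved in the Appendix and is not used for Theorem \ref{main}.

Two ideas shorten the proof. The first is to run one Galerkin scheme for the whole system, with unknowns $\bu$ and $w=F'(\phi)$. Then $|\phi|<1$ and $\rho(\phi)>0$ hold by construction. The approximate problem is an ordinary differential equation, every test function we need is admissible, and the bounds hold on $[0,\infty)$ at once. The second is to compare $\phi$ with the barrier $(F')^{-1}(J*\phi+M(t))$. Because $W^{1,1}(\R^2)\subset L^2(\R^2)$, a bound on $\dt\phi$ in $L^2$ is enough to choose $M$. This gives separation in a few lines, after the solution has been constructed.

The other ingredients have earlier sources. The use of $F'(\phi)$ as unknown goes back to \cite{AL} and to the boundedness-by-entropy method \cite{Jun}. Li \cite{Li} used it for the local Cahn-Hilliard equation on the torus, with a similar control of the mean. The correction term in our discrete momentum equation is familiar from numerical schemes for variable density flows \cite{GQ}. The a priori estimates are those of \cite{GGGP}, notably the treatment of the drift when testing with $\dt\mu$, and the velocity estimate, which builds on \cite{GMT,G21}. The proof of \eqref{lip} is a condensed form of theirs. The pressure inequality \eqref{press} is also theirs. We reprove it from the Neumann problem for the Stokes pressure (cf.\ \cite{LLP}), avoiding the $L^p$ theory of the Stokes system. The use of dual norms with a logarithmic loss for \eqref{holder} is modeled on \cite{GMT}.

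\section{Mathematical setting}

Function spaces are taken over $\Omega$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2$, $\|\cdot\|_p$ for the norm of $L^p$, and $\overline f$ for the mean of $f$. The space $H^1_{(0)}$ consists of the $H^1$ functions of mean zero. The closures of the solenoidal test fields in $L^2$ and $H^1$ are $L^2_\sigma$ and $H^1_{0,\sigma}$, and $H^2_{0,\sigma}=H^2\cap H^1_{0,\sigma}$. The symbols $BC$ and $BC_{\rm w}$ denote bounded functions that are continuous and weakly continuous, respectively. The subscript ``uloc'' means that the norms on $(t,t+1)$ are bounded uniformly in $t$. We put $\rho_*=\min(\rho_1,\rho_2)$. Constants $C,c>0$ may depend on $\Omega$, on the parameters of the system, and on the \emph{norms of the data}, by which we mean upper bounds for $\|\nabla\bu_0\|$, $\|F'(\phi_0)\|$, $\|F''(\phi_0)\nabla\phi_0\|$ and $(1-|\overline{\phi_0}|)^{-1}$.

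Besides the inequalities of Korn, Poincar\'e and Sobolev, we use the Gagliardo-Nirenberg and trace inequalities
\begin{gather}
\|f\|_p\le C_p\|f\|^{2/p}\|f\|_{H^1}^{1-2/p},\qquad 2\le p<\infty,\label{GN}\\
\|f\|_{L^2(\partial\Omega)}\le C\|f\|^{1/2}\|f\|_{H^1}^{1/2},\qquad
\|f\|_{L^2(\partial\Omega)}\le C\|f\|_{W^{1,4/3}},\label{trace}
\end{gather}
and Trudinger's inequality $\int_\Omega\exp(cf^2/\|f\|_{H^1}^2)\dd x\le C$. We also use the Brezis-Wainger inequality in the form
\begin{equation}\label{BW}
\|f\|_\infty\le C|\ln\sigma|^{1/2}\|\nabla f\|+C\sigma\|\nabla f\|_4,\qquad f\in W^{1,4}_0,\quad 0<\sigma\le\tfrac12 .
\end{equation}
To obtain it, split the integral in $|f(x)|\le C\int_\Omega|\nabla f(y)|\,|x-y|^{-1}\dd y$ at $|x-y|=\sigma^2$.

The regularity theory of the Neumann problem \cite[Chapter 2]{Gri} gives
\begin{equation}\label{neu}
\|\nabla f\|_{W^{1,p}}\le C\|\Delta f\|_p\qquad\text{for } f\in H^2,\quad\partial_\n f=0,\quad p\in\{\tfrac43,2\}.
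\end{equation}
The Stokes operator $\A$ has domain $H^2_{0,\sigma}$, and $\|\bz\|_{H^2}\le C\|\A\bz\|$ \cite[Chapter IV]{Galdi}. By \eqref{GN}, for all $g,\eps>0$,
\begin{equation}\label{young}
g\|\nabla\bz\|_4\le\eps\|\A\bz\|+C_\eps g^2\|\nabla\bz\|.
\end{equation}
We denote by $\V_n\subset H^2_{0,\sigma}$ the span of the first $n$ eigenfunctions of $\A$.

By $(H_3)$ and the embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$,
\begin{equation}\label{conv}
\|J*f\|_{W^{1,p}}\le C\|f\|_p\quad(1\le p\le\infty),\qquad \|J*f\|_\infty\le\|J\|_{L^2(\R^2)}\|f\|.
\end{equation}
The map $f\mapsto J*f$ is compact from $L^2$ to $H^1$, since $J$ is a limit of test functions in $W^{1,1}(\R^2)$.

Finally, let $b=(F')^{-1}:\R\to(-1,1)$. It is a $C^1$ function with $0<b'\le1/\alpha$. We have the following closure property:
\begin{equation}\label{closure}
\begin{gathered}
\text{if $\psi_j\to\psi$ in $L^2$ and $F'(\psi_j)$ is bounded in $H^1$,}\\
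\text{then $|\psi|<1$ a.e.\ and $F'(\psi_j)\rightharpoonup F'(\psi)$ in $H^1$.}
\end{gathered}
\end{equation}
Indeed, any weak limit point $w$ of $F'(\psi_j)$ in $H^1$ is a strong one in $L^2$, so that $\psi=b(w)$.

\section{The Stokes problem with variable viscosity}

\begin{lemma}\label{stokes}
Let $\nu\in W^{1,4}$ with $\nu\ge\nu_*$, let $\bz\in\V_n$, and let $L,g\ge0$ be such that
\[
|(\nu D\bz,D\bv)|\le L\|\bv\|,\qquad \big\||\nabla\nu|\,\bv\big\|_{4/3}\le g\|\bv\|,\qquad\forall\,\bv\in\V_n .
\]
Then $\|\A\bz\|\le C(L+g^2\|\nabla\bz\|)$, with $C$ depending only on $\Omega$ and $\nu_*$.
\end{lemma}

\begin{proof}
Write $\A\bz=-\Delta\bz+\nabla\pi$ with $\pi\in H^1_{(0)}$. Let $f\in H^2$ solve $-\Delta f=\pi^3-\overline{\pi^3}$, $\partial_\n f=0$. We have $(\A\bz,\nabla f)=0$ and $\Delta\bz=\nabla^\perp\omega$, where $\omega=\operatorname{curl}\bz$. Hence
\[
\|\pi\|_4^4=(\nabla\pi,\nabla f)=(\nabla^\perp\omega,\nabla f)=-\int_{\partial\Omega}\omega\,\nabla^\perp f\cdot\n\dd S
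\le C\|\omega\|^{1/2}\|\omega\|_{H^1}^{1/2}\|\pi\|_4^3,
\]
by \eqref{trace} and \eqref{neu} with $p=4/3$. Thus
\begin{equation}\label{press}
\|\pi\|_4\le C\|\nabla\bz\|^{1/2}\|\A\bz\|^{1/2}.
\end{equation}
By \eqref{GN}, $\|\nabla\bz\|_4$ obeys the same bound. Since $\A\bz\in\V_n$, integration by parts gives
\[
(\nu\A\bz,\A\bz)=2(\nu D\bz,D\A\bz)+(2D\bz\nabla\nu-\pi\nabla\nu,\A\bz)
\le2L\|\A\bz\|+Cg\|\nabla\bz\|^{1/2}\|\A\bz\|^{3/2}.
\]
Young's inequality finishes the proof.
\end{proof}

\section{A maximum principle for the nonlocal Cahn-Hilliard equation with drift}

In this section $F$ is only required to satisfy $(H_4)$.

\begin{lemma}\label{maxp}
Let $\bu\in L^2(0,T;H^2_{0,\sigma})$ and $\phi\in H^1(\Omega\times(0,T))$, with $|\phi(t)|<1$ a.e.\ for every $t$. Suppose that $\mu=F'(\phi)-J*\phi$ belongs to $L^2(0,T;H^2)$, that $\partial_\n\mu=0$, and that $\dt\phi+\bu\cdot\nabla\phi=\Delta\mu$. Then, for $0\le s\le t\le T$ and either sign,
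\begin{equation}\label{mp}
\esssup_\Omega(\pm\mu(t))\le\esssup_\Omega(\pm\mu(s))
+\int_s^t\big(\|J\|_{L^2(\R^2)}\|\dt\phi\|+\|\nabla J\|_{L^1(\R^2)}\|\bu\|_\infty\big)\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat the plus sign, since we may replace $\phi$ by $-\phi$ and $F$ by $F(-\,\cdot)$. Fix $s$ and call the right-hand side $M(t)$; we may assume that it is finite. By \eqref{conv}, the function $\psi=b(J*\phi+M)$ belongs to $H^1(\Omega\times(s,T))$ and satisfies
\[
\dt\psi+\bu\cdot\nabla\psi=b'(J*\phi+M)\,\big(M'+J*\dt\phi+\bu\cdot(\nabla J*\phi)\big)\ge0 .
\]
Since $\phi=b(J*\phi+\mu)$, the sets $\{\phi>\psi\}$ and $\{\mu>M\}$ coincide. As $\bu$ is solenoidal and vanishes on $\partial\Omega$,
\[
\ddt\int_\Omega(\phi-\psi)_+\dd x=\int_{\{\mu>M\}}(\dt+\bu\cdot\nabla)(\phi-\psi)\dd x\le\int_{\{\mu>M\}}\Delta\mu\dd x\le0 .
\]
For the last inequality, take $h_\eps(r)=\min(r_+/\eps,1)$ and let $\eps\to0$ in
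\[
(\Delta\mu,h_\eps(\mu-M))=-\int_\Omega h_\eps'(\mu-M)|\nabla\mu|^2\dd x\le0.
\]
We have $\phi\le\psi$ at time $s$, hence at all later times. This means that $\mu(t)\le M(t)$.
\end{proof}

\begin{corollary}\label{sep}
Suppose that the hypotheses of Lemma \ref{maxp} hold for every $T$, and that $\|\dt\phi\|$, $\|\bu\|_{H^2}$ and $\|\mu\|_{H^2}$ belong to $L^2_\uloc([0,\infty))$. Then, with $C$ depending on these three norms,
\[
\|F'(\phi(t))\|_\infty\le C\big(1+\min\{t^{-1/2},\|F'(\phi(0))\|_\infty\}\big),\qquad t>0 .
\]
\end{corollary}

\begin{proof}
Since $H^2\subset L^\infty$, \eqref{mp} gives $\|\mu(t)\|_\infty\le\|\mu(s)\|_\infty+C$ for $(t-1)_+\le s\le t$. Averaging over these $s$ yields $\|\mu(t)\|_\infty\le C(1+t^{-1/2})$. For $t\le1$ we may also take $s=0$. It remains to note that $F'(\phi)-\mu=J*\phi$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{main}: existence and separation}\label{sec:ex}

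Applying \eqref{closure} to the truncations of $\phi_0$ at $\pm(1-1/j)$, we see that $w_0=F'(\phi_0)$ belongs to $H^1$, with $\|\nabla w_0\|\le\|F''(\phi_0)\nabla\phi_0\|$.

\medskip\noindent\textbf{The Galerkin scheme.}
Let $P_N$ be the $L^2$ projection onto the span of the first $N$ eigenfunctions of the Neumann Laplacian, constants included. It is orthogonal in $H^1$ as well, and it tends strongly to the identity in $L^2$ and in $H^1$. By compactness, the operators $f\mapsto P_N(J*P_Nf)$ converge to $f\mapsto J*f$ in the norm of $\mathcal L(L^2,H^1)$. Now $\V_n$ is a finite dimensional subspace of $L^\infty$. We can therefore fix $N=N(n)\ge n$ so large that $P=P_N$ and $\Kn f=P(J*Pf)$ satisfy
\begin{equation}\label{choice}
\|(I-P)(\bv\cdot\bv')\|\le\tfrac1n\|\bv\|\,\|\bv'\|,\qquad
\big\||\nabla\Kn f|\,\bv\big\|\le\big(1+\|\nabla J\|_{L^1(\R^2)}\big)\|\bv\|
\end{equation}
for all $\bv,\bv'\in\V_n$ and all $f$ with $|f|\le1$. Let $W_n\subset H^2\subset C(\overline\Omega)$ be the range of $P$.

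We look for $\bu(t)\in\V_n$ and $w(t)\in W_n$, omitting the index $n$. Put
\[
\phi=b(w),\qquad\mu=w-\Kn\phi\in W_n,\qquad r=(I-P)(\dt\phi+\bu\cdot\nabla\phi).
\]
Write $\rho=\rho(\phi)$ and $\nu=\nu(\phi)$, and define $\mm$ by \eqref{flux}. The scheme is
\begin{gather}
P(\dt\phi+\bu\cdot\nabla\phi)=\Delta\mu,\label{G1}\\
\big(\rho\dt\bu+(\mm\cdot\nabla)\bu+\tfrac\kappa2r\bu,\bv\big)+(\nu D\bu,D\bv)=-(\phi\nabla\mu,\bv),\qquad\forall\,\bv\in\V_n,\label{G2}
\end{gather}
where $w(0)=Pw_0$ and $\bu(0)$ is the projection of $\bu_0$ onto $\V_n$. Note that $|\phi|<1$ and $\dt\phi=b'(w)\dt w$. The mass matrices have the positive weights $b'(w)$ and $\rho$. So \eqref{G1} determines $\dt w$, and then \eqref{G2} determines $\dt\bu$, as continuous functions of $(\bu,w)$. Peano's theorem gives a $C^1$ solution, which can be continued as long as it stays bounded.

Testing \eqref{G1} with $1$ shows that $\overline\phi$ is constant in time. Since $b(Pw_0)\to\phi_0$ in $L^2$, for large $n$ we have
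\begin{equation}\label{mass}
|\overline{\phi}(t)|\le m_0:=\tfrac12(1+|\overline{\phi_0}|)<1 .
\end{equation}
All constants below are independent of $n$ and of time.

\medskip\noindent\textbf{Energy estimate.}
By \eqref{G1}, $\dt\rho+\dv\mm=\kappa r$. Hence the first term of \eqref{G2} with $\bv=\bu$ equals $\frac12\ddt(\rho\bu,\bu)$. We add \eqref{G1} tested with $\mu$ and use the symmetry of $\Kn$ to get
\[
\ddt\Big(\frac12(\rho\bu,\bu)+\int_\Omega F(\phi)\dd x-\frac12(\Kn\phi,\phi)\Big)+(\nu D\bu,D\bu)+\|\nabla\mu\|^2=0 .
\]
Since $|\phi|<1$, this identity and \eqref{GN} give
\begin{equation}\label{E1}
\|\bu(t)\|^2+\int_0^t\big(\|\nabla\bu\|^2+\|\nabla\mu\|^2+\|\bu\|_4^4\big)\dd s\le C .
\end{equation}

\medskip\noindent\textbf{Estimate of the chemical potential.}
Test \eqref{G1} with $\dt w=\dt\mu+\Kn\dt\phi$. Since $\dt w\,\nabla\phi=\dt\phi\,\nabla w$, we obtain
\[
\frac12\ddt\|\nabla\mu\|^2+\int_\Omega F''(\phi)|\dt\phi|^2\dd x=-(\bu\cdot\nabla w,\dt\phi)-(\nabla\mu,\nabla\Kn\dt\phi).
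\]
Let $h=\|\bu\cdot\nabla w\|$. This identity, \eqref{conv} and \eqref{G1} give
\[
\ddt\|\nabla\mu\|^2+\alpha\|\dt\phi\|^2\le C(h^2+\|\nabla\mu\|^2),\qquad\|\Delta\mu\|\le\|\dt\phi\|+h/\alpha .
\]
By \eqref{choice}, \eqref{GN} and \eqref{neu},
\begin{equation}\label{h}
h\le\|\bu\|_4\|\nabla\mu\|_4+C\|\bu\|\le\eps\|\Delta\mu\|+C_\eps\|\bu\|_4^2\|\nabla\mu\|+C\|\bu\| .
\end{equation}
Taking $\eps$ small, we find
\[
\ddt\|\nabla\mu\|^2+c\big(\|\dt\phi\|^2+\|\Delta\mu\|^2\big)\le C\|\bu\|_4^4\|\nabla\mu\|^2+C\big(\|\bu\|^2+\|\nabla\mu\|^2\big).
\]
As $\|\nabla\mu(0)\|\le\|\nabla w_0\|+C$, Gronwall's lemma and \eqref{E1} yield
\begin{equation}\label{E2}
\|\nabla\mu(t)\|^2+\int_0^t\big(\|\dt\phi\|^2+\|\Delta\mu\|^2\big)\dd s\le C .
\end{equation}
In particular $\|\nabla w\|\le C$. To bound the mean of $w$, fix $m_1\in(m_0,1)$. By \eqref{mass} and Chebyshev's inequality for $1+\phi$, the set $\{\phi\le m_1\}=\{w\le F'(m_1)\}$ has measure at least $c$. Hence $c(\overline w-F'(m_1))\le\|w-\overline w\|_1\le C$. The lower bound for $\overline w$ is symmetric. Therefore
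\begin{equation}\label{E3}
\|w(t)\|_{H^1}+\|\mu(t)\|_{H^1}+\|\phi(t)\|_{H^1}\le C,
\end{equation}
and the approximate solution exists for all $t\ge0$.

\medskip\noindent\textbf{Estimate of the velocity.}
Put
\[
g=1+\|\bu\|_4+\|\nabla\mu\|_4+\|\dt\phi\|^{1/2},\qquad G=g\|\nabla\bu\|_4+g^2,\qquad H=1+(\nu D\bu,D\bu).
\]
By \eqref{E1}, \eqref{E2}, \eqref{GN} and \eqref{neu}, $\int_t^{t+1}(g^4+H)\dd s\le C$. From \eqref{h} we have $\|r\|\le\|\dt\phi\|+h/\alpha\le Cg^2$. Also $|\nabla\nu|\le C(|\nabla\mu|+|\nabla\Kn\phi|)$. So \eqref{choice} gives, for $\bv\in\V_n$,
\begin{equation}\label{rem}
|(r\bu,\bv)|=|(r,(I-P)(\bu\cdot\bv))|\le\tfrac Cn\,g^2\|\bv\|,\qquad\big\||\nabla\nu|\,\bv\big\|_{4/3}\le Cg\|\bv\| .
\end{equation}
Since $\|\mm\|_4\le Cg$, equation \eqref{G2} implies
\[
|(\rho\dt\bu,\bv)+(\nu D\bu,D\bv)|\le CG\|\bv\|,\qquad\forall\,\bv\in\V_n .
\]
We use this twice. First we take $\bv=\dt\bu$ and note that $|(\dt\nu\,D\bu,D\bu)|\le Cg^2\|\nabla\bu\|_4^2\le CG^2$. Then we apply Lemma \ref{stokes}. The results are
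\[
H'+\rho_*\|\dt\bu\|^2\le CG^2,\qquad\|\A\bu\|^2\le C\big(\|\dt\bu\|^2+G^2+g^4H\big).
\]
By \eqref{young}, $G^2\le\eps\|\A\bu\|^2+C_\eps g^4H$. Hence
\[
H'+c\big(\|\dt\bu\|^2+\|\A\bu\|^2\big)\le Cg^4H .
\]
Thus $H(t)\le CH(s)$ for $(t-1)_+\le s\le t$. We take $s=0$ if $t\le1$, and average over $s$ otherwise. This bounds $H$, and so
\begin{equation}\label{E4}
\|\nabla\bu(t)\|^2+\int_t^{t+1}\big(\|\dt\bu\|^2+\|\A\bu\|^2\big)\dd s\le C,\qquad t\ge0 .
\end{equation}

\medskip\noindent\textbf{Passage to the limit.}
We restore the index $n$. By \eqref{E2}, \eqref{E3}, \eqref{E4} and the Aubin-Lions lemma, along a subsequence and for every $T$,
\[
\bu_n\to\bu\ \text{ in }C([0,T];L^2_\sigma)\cap L^2(0,T;H^1_{0,\sigma}),\qquad\phi_n\to\phi\ \text{ in }C([0,T];L^2).
\]
This gives (iii). By \eqref{closure}, for every $t$ we have $|\phi(t)|<1$ a.e.\ and $\mu_n(t)\rightharpoonup\mu(t):=F'(\phi(t))-J*\phi(t)$ in $H^1$. Moreover $\mu_n\rightharpoonup\mu$ in $L^2(0,T;H^2)$, so that $\partial_\n\mu=0$. The bounds \eqref{E2}, \eqref{E3} and \eqref{E4} hold for the limit, with $w=F'(\phi)$.

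Fix test functions in $W_k$ and $\V_k$; they are bounded. The term with $r$ in \eqref{G2} tends to zero by \eqref{rem}. Every other nonlinear term of \eqref{G1}--\eqref{G2} is the product of a strongly and a weakly convergent factor in $L^2(\Omega\times(0,T))$. In the limit we get \eqref{syst}$_3$. Since $\mu\nabla\phi+\phi\nabla\mu$ is a gradient, we also find that
\[
\mathbf f=\rho(\phi)\dt\bu+(\mm\cdot\nabla)\bu-\dv(\nu(\phi)D\bu)-\mu\nabla\phi
\]
is orthogonal to every $\V_k$ for a.e.\ $t$.

We have $|\nabla\phi|\le|\nabla w|/\alpha\le C(1+|\nabla\mu|)$. So \eqref{GN} shows that $\phi$, $\mu$ and $\bu$ belong to $L^q_\uloc([0,\infty);W^{1,p})$. The case $p=q=4$ gives $\mathbf f\in L^2_\uloc([0,\infty);L^2)$. By the Helmholtz decomposition, $\mathbf f=-\nabla\Pi$ with $\Pi$ as in (i). As $\dt\rho(\phi)+\dv\mm=0$, this is \eqref{syst}$_1$, and (ii) is proved.

\medskip\noindent\textbf{Separation and the remaining regularity.}
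Corollary \ref{sep} gives (iv), including the case $\tau=0$ for separated data. The continuity of $\bu$ in $H^1_{0,\sigma}$ follows from $\bu\in L^2(0,T;H^2_{0,\sigma})\cap H^1(0,T;L^2_\sigma)$. The weak continuity of $\phi$ and $\mu$ in $H^1$ follows from \eqref{E3} and \eqref{closure}. The equation gives $\|\dt\phi\|_{(H^1)'}\le\|\nabla\mu\|+\|\bu\|\le C$.

By (iv), the chain rule $\dt\mu=F''(\phi)\dt\phi-J*\dt\phi$ is valid for $t>0$. Trudinger's inequality, \eqref{E3} and $(H_5)$ give $\|F''(\phi)\|_4\le C$. Hence
\[
\|\dt\mu\|_{(H^1)'}\le C\|\dt\mu\|_{4/3}\le C\|\dt\phi\|,
\]
which completes (i). For separated data $F''(\phi)$ is bounded, and then $\|\dt\mu\|\le C\|\dt\phi\|$.

\section{Proof of Theorem \ref{main}: uniqueness and continuous dependence}

Take two solutions in the class (i)--(iii) with separated data. By Corollary \ref{sep}, they are uniformly separated on $[0,\infty)$. Constants now depend on $\delta_0$ and on the norms in (i). For the solutions of Section \ref{sec:ex}, the latter are bounded in terms of the data.

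\medskip\noindent\textbf{The equations for the difference.}
Write $\rho=\rho(\phi_1)$, $\nu=\nu(\phi_1)$, $\bu=\bu_1-\bu_2$, $\Phi=\phi_1-\phi_2$ and $\Theta=\mu_1-\mu_2$. Then $\Theta=a\Phi-J*\Phi$ with $\alpha\le a\le C$, so that $\|\Theta\|_p\le C\|\Phi\|_p$. The force $\mu_j\nabla\phi_j$ differs from $\phi_j\nabla J*\phi_j$ by a gradient, and $\mm_1-\mm_2=\rho\bu+\kappa\Phi\bu_2-\kappa\nabla\Theta$. Therefore
\begin{gather}
\dt\Phi+\bu_1\cdot\nabla\Phi+\bu\cdot\nabla\phi_2=\Delta\Theta,\label{D1}\\
(\rho\dt\bu+(\mm_1\cdot\nabla)\bu,\bv)+(\nu D\bu,D\bv)=\ell(\bv),\qquad\forall\,\bv\in H^1_{0,\sigma},\label{D2}
\end{gather}
where, after an integration by parts in the term with $\nabla\Theta$,
\begin{align*}
\ell(\bv)={}&-\big(\rho(\bu\cdot\nabla)\bu_2+\kappa\Phi(\dt\bu_2+(\bu_2\cdot\nabla)\bu_2),\bv\big)-\kappa(\Theta,\Delta\bu_2\cdot\bv+\nabla\bu_2:\nabla\bv)\\
&-\big((\nu(\phi_1)-\nu(\phi_2))D\bu_2,D\bv\big)+(\Phi\nabla J*\phi_1+\phi_2\nabla J*\Phi,\bv).
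\end{align*}
Define $k\in L^4(0,T)$ by $k^4=1+\|\dt\bu_2\|^2+\|\nabla\bu_2\|_4^4+\|\bu_2\|_{H^2}^2+\|\nabla\phi_2\|_4^4$. H\"older's inequality gives
\begin{align}
|\ell(\bv)|&\le C(\|\bu\|_4+\|\Phi\|_4)\,(k^2\|\bv\|_4+k\|\nabla\bv\|),\label{l1}\\
|\ell(\bv)|&\le C(\|\bu\|+\|\Phi\|)\,(k^2\|\bv\|_\infty+k\|\nabla\bv\|_4).\label{l2}
\end{align}

\medskip\noindent\textbf{The Lipschitz estimate.}
Let $F''$ be locally Lipschitz, and put
\[
y=(\rho\bu,\bu)+\|\Phi\|^2,\qquad X=\|\bu\|_4+\|\Phi\|_4,\qquad Z=\|\nabla\bu\|+\|\Phi\|_{H^1}.
\]
We have
\[
\|\nabla\Theta-F''(\phi_1)\nabla\Phi\|=\|(F''(\phi_1)-F''(\phi_2))\nabla\phi_2-\nabla J*\Phi\|\le CkX .
\]
Test \eqref{D1} with $\Phi$ and \eqref{D2} with $\bu$. Using $\dt\rho+\dv\mm_1=0$ and \eqref{l1}, we obtain
\[
y'+cZ^2\le C(k^2X^2+kXZ).
\]
By \eqref{GN}, $X^2\le Cy^{1/2}Z$. Young's inequality then gives $y'\le Ck^4y$. This proves \eqref{lip}, and uniqueness for such $F$.

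\medskip\noindent\textbf{Potentials of class $C^2$.}
In general we cannot estimate $\nabla\Theta$, so we work with one derivative less. Add to $k$ the function $\|\mm_1\|_4+\|\nabla\phi_1\|_4+\|\dt\phi_1\|^{1/2}+\|\bu_1\|_\infty^{1/2}$, which also belongs to $L^4(0,T)$. Define $\bz(t)\in H^1_{0,\sigma}$ and $\zeta(t)\in H^2$ by
\[
(\nu D\bz,D\bv)=(\rho\bu,\bv)\quad\forall\,\bv\in H^1_{0,\sigma},\qquad\qquad\zeta-\Delta\zeta=\Phi,\quad\partial_\n\zeta=0 .
\]
Both are bounded and continuous in time with values in $H^1$. Put $Y_1=(\nu D\bz,D\bz)$, $Y_2=\|\zeta\|_{H^1}^2$ and $Y=Y_1+Y_2$. Since $(\rho\bu,\bu)=(\nu D\bz,D\bu)$ and $\|\Phi\|^2=(\zeta,\Phi)_{H^1}$,
\begin{equation}\label{equiv}
c\,d^2\le Y\le C\,d .
\end{equation}
Lemma \ref{stokes}, applied to the Galerkin approximations of $\bz$ in $\V_n$, gives $\|\A\bz\|\le C(\|\bu\|+k^2\|\nabla\bz\|)$. So \eqref{young} yields
\begin{equation}\label{z4}
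k\|\nabla\bz\|_4\le\eps\|\bu\|+C_\eps k^2Y^{1/2},\qquad\text{and in particular}\quad\|\nabla\bz\|_4\le Ck .
\end{equation}

The definition of $\bz$ gives
\[
Y_1(t)-Y_1(s)=\big((\rho\bu)(t)-(\rho\bu)(s),\bz(t)+\bz(s)\big)-\big((\nu(t)-\nu(s))D\bz(t),D\bz(s)\big).
\]
Here $\rho\bu\in H^1(0,T;L^{4/3})$, $\nu\in H^1(0,T;L^2)$ and $\bz\in L^4(0,T;W^{1,4})$. Hence $Y_1$ is absolutely continuous, with $Y_1'=2(\dt(\rho\bu),\bz)-(\dt\nu\,D\bz,D\bz)$. Testing \eqref{D2} with $\bz$ and \eqref{D1} with $\zeta$, we get
\begin{align*}
\tfrac12Y_1'+(\rho\bu,\bu)&=\ell(\bz)+((\mm_1\cdot\nabla)\bz,\bu)-\tfrac12(\dt\nu\,D\bz,D\bz),\\
\tfrac12Y_2'+(a\Phi,\Phi)&=(a\Phi,\zeta)+(\Phi\bu_1+\phi_2\bu+\nabla J*\Phi,\nabla\zeta).
\end{align*}
Adding these and using \eqref{l2}, we find
\[
Y'+c\,d\le Cd^{1/2}\big(k^2\|\bz\|_\infty+k\|\nabla\bz\|_4+k^2Y^{1/2}\big)+Ck^2\|\nabla\bz\|_4^2 .
\]
Recall that $d$ is bounded. By \eqref{BW}, \eqref{z4} and Young's inequality,
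\[
Y'\le Ck^4\big(Y|\ln\sigma|+\sigma\big)\qquad\text{for all }\sigma\in(0,\tfrac12].
\]
Choose $\sigma(t)=(Y(t)+\eta)/(2+2\sup Y)$ with $\eta\in(0,1)$. Then $\sigma'\le Ck^4\sigma|\ln\sigma|$. Hence $\sigma(t)\le\sigma(0)^{2\theta}$ on $[0,T]$, where $2\theta=\exp(-C\int_0^Tk^4\dd s)$. Letting $\eta\to0$ and using \eqref{equiv}, we obtain \eqref{holder}, and with it uniqueness. Theorem \ref{main} is proved.\qed

\appendix

\section{Failure of the Lipschitz estimate for \texorpdfstring{$C^2$}{C2} potentials}

We prove Proposition \ref{counter}. The idea is that a fast traveling wave imprints a fine oscillation on the difference of two solutions. This raises its $L^2$ norm by a fixed factor, and can be repeated. The effect is related to the singular parabolic measures of \cite{FK}.

For $\eps\in(0,\frac12]$ and $s>0$, let $\Gamma(s)=\int_0^s(1+\eps\sin\ln r)\dd r$, and consider
\begin{equation}\label{filt}
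\dt\phi=\Delta\Gamma(\phi).
\end{equation}
This equation is invariant under $\phi\mapsto e^{2\pi}\phi$. On a bounded $C^2$ domain, its Neumann problem has a strong solution for every Lipschitz datum with positive minimum, and the solution stays in the range of the datum. To see this, scale the datum below $1$, choose $F$ with $F''=\Gamma'$ on its range, and apply Theorem \ref{main} and Lemma \ref{maxp} with $J=0$ and $\bu_0=\mathbf 0$. The force $\mu\nabla\phi$ is then a gradient, so $\bu\equiv\mathbf 0$.

\begin{lemma}\label{nolip}
There is no $L<\infty$ such that $\|\phi(t)-\psi(t)\|\le L\|\phi(0)-\psi(0)\|$ for all $t\in[0,1]$ and all such solutions $\phi,\psi$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $L$ exists. We may assume that $0\in\Omega$.

\smallskip\noindent\textbf{Passage to the plane.}
Two solutions satisfy Kato's inequality $\dt(\phi-\psi)_+\le\Delta(\Gamma(\phi)-\Gamma(\psi))_+$ in the sense of distributions. Suppose that $\phi(0)\le\psi(0)$ in a ball $B_R$. Let $\gamma>0$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We test with $e^{-\gamma\langle x\rangle}$ times a cutoff between $B_{R-1}$ and $B_R$. Since $\Gamma'\le2$, Gronwall's lemma gives
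\begin{equation}\label{loc}
\sup_{t\le T}\int_{B_{R-1}}(\phi-\psi)_+\,e^{-\gamma\langle x\rangle}\dd x\le C_{\gamma,T}\,R^2e^{-\gamma R}\sup_{B_R\times(0,T)}|\phi-\psi| .
\end{equation}
Call $f:\R^2\to(0,\infty)$ \emph{admissible} if it is locally Lipschitz and $f\le Ce^{C|x|}$. The Neumann solution in $j\Omega$ with datum $f$ is at most $Ce^{Cj}$. By \eqref{loc} with $R=cj$ and $\gamma$ large, these solutions converge in $C([0,T];L^1_{\rm loc})$, as $j\to\infty$, to a distributional solution $S(t)f$. For the same reason, $S(t)f$ stays above (or below) any smooth positive solution of exponential growth if it does so initially. Kato's inequality passes to the limit, so \eqref{loc} holds for these solutions too.

From now on, norms and products are those of $L^2(\R^2)$. Parabolic scaling and Fatou's lemma give $\|S(t)f-S(t)g\|\le L\|f-g\|$ for all $t\ge0$. Let $L_0\in[1,L]$ be the least constant for which this holds for all $t\ge0$ and all \emph{bounded} admissible $f,g$.

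\smallskip\noindent\textbf{Traveling waves.}
For $M\ge0$, let $U_M:\R\to(M,\infty)$ be the inverse of
\[
s\mapsto\ln s-\eps\cos\ln s-\int_s^\infty\frac{M\,\Gamma'(r)}{r(r-M)}\dd r .
\]
This map has derivative $\Gamma'(s)/(s-M)$. Hence $\Gamma(U_M)'=U_M-M$, and $U_M(\xi)$ solves \eqref{filt} when
\[
\xi=N(x_1+x_0)+\tau,\qquad\tau=N^2(t-t_0),
\]
for any $N,x_0,t_0$. We have $U_0\le U_M\le C(1+e^\xi)$, and $U_M/U_0\to1$ as $\xi\to\infty$. The function $a=\Gamma'(U_0)$ is $2\pi$-periodic and not constant. Let $\bar a$ be its mean. Choose a periodic $q$ with $q''=a-\bar a$, and $\eta\in C_c^\infty(0,1)$ with integral $1$. The function
\[
E(\xi,\tau)=q'(\xi)\eta(\tau)+q(\xi)\eta'(\tau)+a(\xi)q''(\xi)\eta(\tau)
\]
has positive mean over $(0,2\pi)\times(0,1)$, namely the variance of $a$. We can therefore fix a small $\lambda>0$ such that $(1-\lambda E)^2$ has mean $\vartheta^2$ with $0\le\vartheta<1$. The number $\vartheta$ depends only on $\eps$.

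\smallskip\noindent\textbf{Improvement of the constant.}
Fix admissible $f,g\le M$ with $f-g\in L^2$, a time $t_0>0$, and $\chi\in C_c^\infty(\R^2)$. Choose $x_0$ so that $x_1+x_0\ge1$ on the support of $\chi$. Let $\phi_N$ and $\psi_N$ be the solutions with data $\max(f,U_0(\xi)|_{t=0})$ and $\max(g,U_0(\xi)|_{t=0})$. Put $\Phi_N=\phi_N-\psi_N$ and $\Phi(t)=S(t)f-S(t)g$. Then
\begin{equation}\label{squeeze}
U_0(\xi)\le\phi_N,\psi_N\le U_M(\xi),\qquad\|\Phi_N(t)\|\le L_0\|f-g\| .
\end{equation}
For the second bound, truncate both data at a height tending to infinity, and use \eqref{loc} with $\gamma>N$ and Fatou's lemma.

We have $\dt\Phi_N=\Delta(a_N\Phi_N)$, where $a_N$ is the mean of $\Gamma'$ between $\psi_N$ and $\phi_N$. In particular, the functions $t\mapsto(\Phi_N(t),\chi)$ are uniformly Lipschitz. If $T<t_0$, then $\xi\to-\infty$ uniformly on $B_R\times[0,T]$ as $N\to\infty$. So, for large $N$, the new data equal $f$ and $g$ on $B_R$, and $\phi_N,\psi_N\le2M$ on $B_R\times[0,T]$. As $R$ is arbitrary, \eqref{loc} shows that $(\Phi_N(t),\chi)\to(\Phi(t),\chi)$ for $t<t_0$. Evaluating at $t=t_0+\tau/N^2$, we deduce that
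\begin{equation}\label{lim1}
\int_0^1(\Phi_N,\chi)\dd\tau\to(\Phi(t_0),\chi).
\end{equation}
On the other hand, $\xi\ge N$ on the support of $\chi$ when $\tau\ge0$. There, $a_N-a(\xi)\to0$ uniformly, by \eqref{squeeze}. Testing the equation for $\Phi_N$ with $\chi(x)q(\xi)\eta(\tau)$, we obtain
\begin{equation}\label{lim2}
\int_0^1(\Phi_N,\chi E(\xi,\tau))\dd\tau\to0 .
\end{equation}
By \eqref{squeeze}--\eqref{lim2}, the Cauchy-Schwarz inequality and periodic averaging,
\[
(\Phi(t_0),\chi)=\lim_{N\to\infty}\int_0^1\big(\Phi_N,\chi(1-\lambda E)\big)\dd\tau\le\vartheta L_0\|f-g\|\,\|\chi\| .
\]
By continuity this also holds for $t_0=0$. Thus $\vartheta L_0$ is a valid constant, against the minimality of $L_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Lemma \ref{nolip} with $\eps=1/(j+1)$ provides data $f_j,g_j$ and a time $t_j\in[0,1]$ at which the $L^2$ distance has grown by a factor larger than $j$. We multiply each pair by a high power of $e^{-2\pi}$. In this way we arrange that $f_j,g_j\to0$ in $W^{1,\infty}$, and that their values lie in pairwise disjoint compact intervals $I_j\subset(0,\frac14]$ tending to $0$. Define
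\[
F''(0)=1,\qquad F''(s)=1+\frac{\sin\ln s}{j+1}\ \text{ on }I_j,\qquad F''(s)=\frac1{1-s^2}\ \text{ on }[\tfrac12,1).
\]
Interpolate linearly in the gaps, extend evenly, and set $F(0)=F'(0)=0$. Then $F''$ is continuous and $F''\ge\frac12$. The two solutions of \eqref{filt} with data $f_j,g_j$ stay in $I_j$. Together with $\bu=\mathbf 0$, they therefore solve \eqref{syst}--\eqref{bic} for this $F$.
\end{proof}

\end{document}
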